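\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\tB}{\widetilde{\boldsymbol{B}}}
\newcommand{\tb}{\widetilde{\boldsymbol{\beta}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof.} }
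\newcommand{\proofend}{\hfill\mbox{$\Box$}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Pro}[Lem]{Proposition.}
\newtheorem{Cor}[Lem]{Corollary.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}
\newtheorem{Ex}[Lem]{Example.}

\begin{document}

\begin{center}
{\bfseries\Large Strong approximation of critical, irreducible\\
multi-type continuous state and continuous time\\[2mm]
branching processes with immigration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A critical, irreducible multi-type continuous state and continuous time branching process with immigration is coupled with a squared Bessel process, and an inequality of Koml\'os--Major--Tusn\'ady type is proved for their uniform distance. Only finite branching variance and finite immigration mean are assumed, and the Bessel process may have any positive dimension. For every $p>2$, the Perron projection can be approximated with almost sure error $o(t^{2/p})$ if and only if the branching measures have a finite moment of order $p$ and the immigration measure has one of order $p/2$. Necessary and sufficient conditions are also given for regularly varying rates in the functional limit theorem of Barczy and Pap. Under their hypotheses the exact rate is $\sqrt{(\log n)/n}$.
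\end{abstract}

\section{Introduction}

Diffusion approximations of critical branching processes with immigration are classical, but they are usually proved without an error bound.

For single-type Galton--Watson processes with immigration and finite second moments, Wei and Winnicki \cite[Theorem 2.1]{WW} obtained a squared Bessel process as the scaling limit. Isp\'any and Pap \cite{IP} and Danka and Pap \cite{DP} treated primitive and indecomposable multi-type processes. Recently, Barczy and Bezd\'any \cite[Theorem 3.1]{BB} handled a class of decomposable ones under second order moment assumptions. For single-type continuous state and continuous time branching processes with immigration (CBI processes), the limit theorem is due to Huang et al.\ \cite[Theorem 2.3]{HMZ}.

Our starting point is Theorem 4.1 of Barczy and Pap \cite{BP}. For a critical, irreducible multi-type CBI process $\bX$ satisfying fourth order moment conditions, it states that $(n^{-1}\bX_{\lfloor nt\rfloor})_{t\geq0}$ converges weakly to $(Z_t\bu)_{t\geq0}$. Here $Z$ is a multiple of a squared Bessel process, and $\bu$ is a right Perron vector. Barczy and Pap conjectured that second moments suffice, and left open the convergence of $(n^{-1}\bX_{nt})_{t\geq0}$.

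For sums of independent, identically distributed random variables, the error in the invariance principle is well understood. Koml\'os et al.\ \cite{KMT} and Major \cite{Maj} showed that a finite moment of order $p>2$ allows a coupling with almost sure error $o(n^{1/p})$, whereas the Skorokhod embedding does not get below $n^{1/4}$, see Strassen \cite{Str} and Kiefer \cite{Kie}. Konakov et al.\ \cite{KKM} coupled Markov chains with diffusions under assumptions on the densities of the innovations. The closest quantitative result with a square root diffusion in the limit that we know of is due to Coutin et al.\ \cite{CMR}, who bounded a Wasserstein distance for nearly unstable Hawkes processes.

We prove the analogue of the theorems of Koml\'os, Major and Tusn\'ady for the processes of \cite{BP}, in the whole range $p>2$. Theorem \ref{main} provides one coupling of $\bX$ and $Z$, with a tail bound for the error on every time interval. It yields the theorem of \cite{BP} as a law of large numbers for this error (Corollary \ref{fclt}). It also determines exactly which regularly varying rates of index in $(0,1)$ are attainable, both almost surely (Theorem \ref{as}) and in mean (Theorem \ref{mean}).

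Section \ref{sec_CBI} collects the facts on CBI processes that we need. The results are stated in Section \ref{sec_res} and illustrated in Section \ref{sec_ex}. Section \ref{sec_proof} contains the proof of Theorem \ref{main}, and Section \ref{sec_rates} those of Theorems \ref{as} and \ref{mean}.

The proof in \cite{BP} combines a martingale limit theorem with the continuous mapping theorem. Ours is different. We first embed the martingale part of the Perron projection of $\bX$ into the martingale part of $Z$, by the method of Skorokhod and Strassen \cite{Str}. This represents the projection as $Z$ run with a random lag. The total variance up to time $t$ has order $t^2$, so the barrier $n^{1/4}$ corresponds here to $t^{1/2}$. The main step is to remove the lag. We smooth and delay it on successive dyadic scales, and at each scale we resample $Z$ between grid points. The dyadic organization is modelled on \cite{KMT}. The resampling uses the Poisson decomposition of Pitman and Yor \cite{PY}, and so it works however often $Z$ visits zero. This matters because approximations through a common driving Brownian motion deteriorate in small dimensions, see Hefter and Jentzen \cite{HJ}.

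Appendix \ref{app_mart} contains martingale inequalities, Appendix \ref{app_CBI} path estimates for CBI processes, and Appendix \ref{app_time} the removal of the lag.

\section{Multi-type CBI processes}\label{sec_CBI}

We write $\RR_+:=[0,\infty)$ and $U_d:=\RR_+^d\setminus\{\boldsymbol 0\}$. The Euclidean norm is $\|\cdot\|$, the $L^p$-norm is $\|\cdot\|_p$, and $\osc(f;I):=\sup_{s,t\in I}\|f(t)-f(s)\|$. The letters $C$ and $c$ stand for positive constants that may change from line to line.

Let $\bX$ be a multi-type CBI process with admissible parameters $(d,\boldsymbol c,\boldsymbol\beta,\boldsymbol B,\nu,\boldsymbol\mu)$, see \cite[Section 2]{BP}. Thus $\boldsymbol c,\boldsymbol\beta\in\RR_+^d$, the matrix $\boldsymbol B$ has non-negative off-diagonal entries, and $\nu,\mu_1,\dots,\mu_d$ are measures on $U_d$. Put $\mu:=\mu_1+\dots+\mu_d$. We always assume
\begin{equation}\label{mom}
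 \int_{U_d}\|\bz\|\,\nu(\dd\bz)<\infty,\qquad \int_{U_d}\|\bz\|^2\,\mu(\dd\bz)<\infty .
\end{equation}
For admissible parameters this is a condition on $\{\|\bz\|\geq1\}$ only. Set
\[
 \tb:=\boldsymbol\beta+\int\bz\,\nu(\dd\bz),\qquad
 \tB:=\Big(b_{i,j}+\int(z_i-\delta_{i,j})^+\mu_j(\dd\bz)\Big)_{i,j=1}^d .
\]
By Barczy et al.\ \cite[Theorem 4.6]{BLP},
\begin{equation}\label{semi}
 \bX_t=\bX_0+\int_0^t(\tb+\tB\bX_s)\,\dd s+\bM_t ,
\end{equation}
where, given $\bX_0$, the process $\bM$ is a martingale. Its continuous part has covariation rate $2\operatorname{diag}(c_iX_{t,i})$, and its jumps have compensator $(\nu+\sum_iX_{t-,i}\mu_i)(\dd\bz)\,\dd t$.

The process is \emph{irreducible} if $\tB$ is, and it is then \emph{critical} if the largest real part of an eigenvalue of $\tB$ is $0$. In this case $0$ is a simple eigenvalue. It has strictly positive right and left eigenvectors $\bu$ and $\bv$ with $\sum_iu_i=\langle\bv,\bu\rangle=1$, and
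\begin{equation}\label{perron}
 \|\ee^{t\tB}-\bPi\|\leq C\ee^{-ct},\qquad t\geq0,\qquad \bPi:=\bu\bv^\top,
\end{equation}
see \cite[Appendix A]{BP}. We put
\begin{gather*}
 Y_t:=\langle\bv,\bX_t\rangle,\qquad \bU_t:=\bX_t-Y_t\bu,\qquad M_t:=\langle\bv,\bM_t\rangle,\\
 a:=\langle\bv,\tb\rangle,\qquad
 \sigma_i^2:=2c_iv_i^2+\int\langle\bv,\bz\rangle^2\mu_i(\dd\bz),\qquad
 \sigma^2:=\sum_{i=1}^du_i\sigma_i^2 .
\end{gather*}
We call $Y$ the \emph{Perron projection}. It satisfies $Y_t=Y_0+at+M_t$ and $\|\bX_t\|\leq CY_t$. The limit process of \cite{BP} is $Z\bu$, where
\begin{equation}\label{sde}
 \dd Z_t=a\,\dd t+\sigma\sqrt{Z_t}\,\dd W_t,\qquad Z_0=0,
\end{equation}
and $W$ is a standard Brownian motion. The processes $(n^{-1}Z_{nt})_{t\geq0}$ and $Z$ have the same law.

\section{Approximation results}\label{sec_res}

Throughout, $\bX$ is an irreducible and critical CBI process satisfying \eqref{mom}, with $a>0$ and $\sigma>0$. Its initial law is arbitrary. A \emph{coupling} is a probability space carrying a copy of $\bX$ and a process $Z$ with the law given by \eqref{sde}. For $q\geq3$, let
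\[
 \Theta_0(n,y):=n^2\int\Big(\frac{\|\bz\|}{y}\Big)^{q}\wedge\Big(\frac{\|\bz\|}{y}\Big)^{2}\mu(\dd\bz)
 +n\int\Big(\frac{\|\bz\|}{y}\Big)^{q}\wedge\frac{\|\bz\|}{y}\,\nu(\dd\bz).
\]
This is a smoothed version of the expected number of jumps larger than $y$ up to time $n$.

\begin{Thm}\label{main}
There is a coupling with the following property. For each $q\geq3$ there is a constant $C_q$, depending only on $q$ and on the parameters, such that for all integers $n\geq2$, all $y\in(0,n]$ and all $R\geq1$,
\begin{gather}
 \PP\Big(\sup_{t\leq n}|Y_t-Z_t|>y,\ \|\bX_0\|<R\Big)\leq C_q\Theta,\label{main1}\\
 \PP\Big(\sup_{t\leq n}\big(\|\bX_t-Z_t\bu\|-C_q\sqrt{Z_t\log n}\,\big)>C_qy,\ \|\bX_0\|<R\Big)\leq C_q\Theta,\label{main2}
\end{gather}
where $\Theta:=\Theta_0(n,y)+n^2(R/y)^q+(y/n)^q$.
\end{Thm}

\begin{Cor}\label{fclt}
In this coupling, $n^{-1}\sup_{t\leq n}\|\bX_t-Z_t\bu\|\to0$ in probability. Hence both $(n^{-1}\bX_{nt})_{t\geq0}$ and $(n^{-1}\bX_{\lfloor nt\rfloor})_{t\geq0}$ converge weakly to $(Z_t\bu)_{t\geq0}$ in the Skorokhod space.
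\end{Cor}

\pf For fixed $\theta\in(0,1)$, we have $\Theta_0(n,\theta n)\to0$ by \eqref{mom} and dominated convergence. Apply \eqref{main2} with $y=\theta n$, and let $n\to\infty$, then $R\to\infty$, and then $\theta\to0$. The second assertion follows from the self-similarity and continuity of $Z$. \proofend

\begin{Rem}
If $a=0$ or $\sigma=0$, then $Z_t=at$ and there is nothing to couple. Corollary \ref{fclt} remains true. Indeed, if $a=0$, then $Y$ is a non-negative martingale given $\bX_0$, so the paths of $\bX$ are bounded. If $\sigma=0$, then $\bM$ is a centred L\'evy process, so \eqref{semi} and \eqref{perron} give $\bX_t/t\to a\bu$ almost surely. \proofend
\end{Rem}

A \emph{rate function} is a continuous, strictly increasing function $\varrho:[1,\infty)\to[1,\infty)$ which is regularly varying with some index $\gamma\in(0,1)$. Put
\[
 \Gamma(t):=t^2\mu\big(\|\bz\|>\varrho(t)\big)+t\,\nu\big(\|\bz\|>\varrho(t)\big),\qquad t\geq1 .
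\]

\begin{Thm}\label{as}
For each rate function $\varrho$, the following are equivalent:
\begin{enumerate}
 \item[\rm(i)] $\int_1^\infty t^{-1}\Gamma(t)\,\dd t<\infty$;
 \item[\rm(ii)] in the coupling of Theorem \ref{main}, $Y_t-Z_t=o(\varrho(t))$ almost surely as $t\to\infty$;
 \item[\rm(iii)] in some coupling, $Y_t-Z_t=O(\varrho(t))$ almost surely as $t\to\infty$.
\end{enumerate}
If they hold, then $\|\bX_t-Z_t\bu\|=o(\varrho(t))+O(\sqrt{Z_t\log t})$ almost surely in the coupling of Theorem \ref{main}. If $\gamma>1/2$, then $Y_t-Z_t$ may be replaced by $\bX_t-Z_t\bu$ in {\rm(ii)} and {\rm(iii)}.
\end{Thm}

For $\varrho(t)=t^{2/p}$ with $p>2$, condition (i) reads
\[
 \int_{\|\bz\|\geq1}\|\bz\|^p\,\mu(\dd\bz)+\int_{\|\bz\|\geq1}\|\bz\|^{p/2}\,\nu(\dd\bz)<\infty .
\]

To measure the speed of weak convergence, we use the Wasserstein distances
\[
 D_n:=\inf\EE\Big(1\wedge\sup_{t\leq1}\|n^{-1}\bX_{\lfloor nt\rfloor}-Z_t\bu\|\Big),\qquad
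 D_n^Y:=\inf\EE\Big(1\wedge\sup_{t\leq1}|n^{-1}Y_{nt}-Z_t|\Big),
\]
where the infima run over all couplings.

\begin{Thm}\label{mean}
Suppose that $\EE\|\bX_0\|<\infty$, and let $\varrho$ be a rate function.
\begin{enumerate}
 \item[\rm(i)] $D_n^Y=O(\varrho(n)/n)$ if and only if $\Gamma$ is bounded.
 \item[\rm(ii)] $D_n\geq c\sqrt{(\log n)/n}$ for all large $n$.
 \item[\rm(iii)] $D_n=O(\varrho(n)/n)$ if and only if $\Gamma$ is bounded and $\sqrt{n\log n}=O(\varrho(n))$.
\end{enumerate}
\end{Thm}

\begin{Rem}
The lower bounds come from the size of the largest jump of the scaled path, so they also hold for the Skorokhod metric. Rates of index $0$ are not treated here. In particular, we do not decide whether $Y_t-Z_t=O(\log t)$ is attainable under exponential moments. By Theorem \ref{mean}(ii), this has no bearing on $D_n$. \proofend
\end{Rem}

\section{Examples}\label{sec_ex}

In these examples we assume $\EE\|\bX_0\|<\infty$.

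\begin{Ex}
Under the fourth order moment conditions of \cite{BP}, we have $Y_t-Z_t=o(\sqrt t)$ almost surely, and $D_n$ has exact order $\sqrt{(\log n)/n}$. The latter holds if and only if
\[
 \mu(\|\bz\|>s)=O(s^{-4}\log^2s),\qquad \nu(\|\bz\|>s)=O(s^{-2}\log s),\qquad s\to\infty .
\]
\end{Ex}

\begin{Ex}
Suppose that $\mu(\|\bz\|>s)\asymp s^{-p_1}$ and $\nu(\|\bz\|>s)\asymp s^{-p_2}$ as $s\to\infty$, with $p_1>2$ and $p_2>1$. Put $\gamma:=\max\{2/p_1,1/p_2\}$. Then $D_n^Y=O(n^{\gamma-1})$ and $D_n=O(n^{\gamma-1}+\sqrt{(\log n)/n})$, and neither $O$ can be replaced by $o$. The almost sure rate $t^\gamma$ is not attainable for $Y$, but $t^\gamma\log^2t$ is.
\end{Ex}

\begin{Ex}
If $\nu=0$ and $\mu=0$, then $Y_t-Z_t=o(t^\eps)$ almost surely for every $\eps>0$. This is so although $Y$ need not be a Markov process, and its variance rate $\sum_i\sigma_i^2X_{t,i}$ need not equal $\sigma^2Y_t$.
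\end{Ex}

\section{Proof of Theorem \ref{main}}\label{sec_proof}

The normalization $\sum_iu_i=1$ plays no role. Replacing $\bu$ by $\sigma^2\bu$ and $\bv$ by $\sigma^{-2}\bv$, we may assume $\sigma=1$. A \emph{BESQ process} will mean a continuous Markov process with the transition probabilities of \eqref{sde}. In this section $Z$ is an auxiliary BESQ process with $Z_r=0$ for $r\leq0$, and the process coupled with $\bX$ is called $Z^*$.

\step{Step 1. The construction.}
Fix $\delta\in\{2^{-1},2^{-2},\dots\}$ and put $t_k:=k\delta$. Take independently $Z$, the initial value $\bX_0$ and a sequence of independent uniform variables. Let $(\cF_r)$ be the usual filtration of $Z$, enlarged at time $0$ by $\bX_0$ and the uniform variables. The continuous martingale $S_r:=Z_r-ar$ has bracket $\int_0^rZ_s\,\dd s$, which tends to infinity.

Put $\tau_0:=0$, and suppose that $\tau_k$ and $(\bX_t)_{t\leq t_k}$ have been defined. The law of $M_{t_{k+1}}-M_{t_k}$ given $\bX_{t_k}$ is centred. So it is a mixture of centred laws carried by at most two points, see Kallenberg \cite[Chapter 14]{Kal}. Draw one of these laws, and let $\tau_{k+1}$ be the first time $r\geq\tau_k$ at which $S_r-S_{\tau_k}$ belongs to its support. Then draw $\bX$ on $[t_k,t_{k+1}]$ from its conditional law given $\bX_{t_k}$ and $M_{t_{k+1}}-M_{t_k}=S_{\tau_{k+1}}-S_{\tau_k}$. Each draw uses a fresh uniform variable.

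We call $[\tau_k,\tau_{k+1}]$ the $k$-th \emph{step}. Let $\cK_k\subset\cF_{\tau_k}$ be generated by $\bX_0$, by $Z$ stopped at $\tau_k$, and by the draws of the preceding steps. Given $\cK_k$, the process $\bX_{t_k+\cdot}$ is a CBI process started at $\bX_{t_k}$. With the \emph{lag} $g_k:=\tau_k-t_k$, we have
\begin{equation}\label{embed}
 Z_{\tau_k}=Y_{t_k}-Y_0+ag_k .
\end{equation}

For $r\geq0$, let $G(r):=g_k$, where $k\leq\delta^{-2}$ is the largest index with $\tau_k\leq r$. Put $G(r):=0$ for $r<0$. Let $g$ be the continuous function which vanishes on $(-\infty,0]$, moves towards $G$ at speed $c_0:=1/100$, and rests while it equals $G$. It is adapted, and
\begin{equation}\label{follow}
 |g(r)-G(r)|\leq\sup_{s\leq r}\big(|G(r)-G(s)|-c_0(r-s)\big).
\end{equation}
Indeed, if $g(r)<G(r)$, then $g$ has increased at full speed since the supremum of the times $s\leq r$ with $g(s)\geq G(s)$. The other case is symmetric.

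Let $Z^*$ be the BESQ process which Proposition \ref{remove} associates with $Z$, $g$ and $\delta$. The construction does not depend on $q,n,y,R$. We shall prove
\begin{equation}\label{goal}
 \limsup_{\delta\to0}\PP\Big(\max_{t_k\leq n}|Y_{t_k}-Z^*_{t_k}|>y,\ \|\bX_0\|<R\Big)\leq C\Theta .
\end{equation}
The joint laws of $(\bX,Z^*)$ have fixed marginals, so they have a weak limit point as $\delta\to0$. As $\bX$ has no fixed discontinuities, the portmanteau theorem shows that this limit satisfies \eqref{main1} with the supremum restricted to any finite set of dyadic rationals. This gives \eqref{main1}. Then \eqref{main2} follows from Lemma \ref{paths}(ii).

\step{Step 2. Probabilistic estimates.}
Fix $q,n,y,R$, and condition on $\{\|\bX_0\|<R\}$. Choose a small $\eps>0$, depending only on $q$ and the parameters, and put
\[
 N:=n/y,\qquad L:=N^\eps,\qquad x:=L^{-20}y,\qquad K:=L^2x .
\]
Constants do not depend on $n,y,R,\delta$. We may assume that $\Theta\leq1$, and that $N$ exceeds any prescribed constant. Then $y\geq Rn^{2/q}$, and hence
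\[
 R\leq x,\qquad \log n\leq x,\qquad y\leq x^{3/2}.
\]
We will repeatedly use that $\Theta_0(n,s)\leq(y/s)^q\Theta$ for $0<s\leq y$. A statement holds \emph{typically} if it fails with probability at most $C\Theta$ for all sufficiently small $\delta$. How small may depend on $n,y,R$. Note that $\Theta\geq N^{-q}$.

By Lemma \ref{paths}(i), typically $Y_t\leq Ln$ for $t\leq3n$. Also, typically,
\begin{equation}\label{modulus}
 |Z_r-Z_s|\leq L\big(\sqrt{Z_r|r-s|}+|r-s|\big)+x,\qquad r,s\leq3n .
\end{equation}
To see this, note that $\langle S\rangle_{3n}\leq n^2N^q$ typically, and apply Lemma \ref{freedman} to $S$ with $b=x/L$ and $A=L^{1/3}$. The oscillation $D$ of $Z$ between $r$ and $s$ then satisfies
\[
 D\leq a|r-s|+4L^{1/3}\big(\sqrt{|r-s|(Z_r+D)}+x/L\big),
\]
which gives \eqref{modulus}. In particular, $Z\leq CLn$ on $[0,3n]$, and
\begin{equation}\label{level}
 \frac12\leq\frac{Z_s+K}{Z_r+K}\leq2\qquad\text{if }\ |r-s|\leq L^{-3}(Z_r+K).
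\end{equation}

Define the \emph{size} of the $k$-th step by
\[
 \zeta_k:=\max\Big\{\sup_{\tau_k\leq r\leq\tau_{k+1}}|S_r-S_{\tau_k}|,\ \Big(\int_{\tau_k}^{\tau_{k+1}}Z_r\,\dd r\Big)^{1/2}\Big\}.
\]
The step is \emph{big} if $\zeta_k\geq x$, and \emph{small} otherwise. Only steps with $t_k\leq2n$ are considered below.

Stop the step when its running size reaches $s$, or at its end if this does not happen. Let $E_s$ be the increment of $S$ up to that time. Then $|E_s|\leq s$, and $E_s$ is a conditional expectation of $\Delta M_k:=M_{t_{k+1}}-M_{t_k}$. The function $f(m):=(1+|m|^q)^{1/q}-1$ is convex and comparable to $|m|^q\wedge|m|$. So the inequalities of Burkholder--Davis--Gundy and Jensen give
\[
 \PP(\zeta_k\geq s\mid\cK_k)\leq Cs^{-q}\EE(|E_s|^q\mid\cK_k)\leq C\EE\big(f(\Delta M_k/s)\mid\cK_k\big).
\]
Apply Lemma \ref{generator} for the finitely many values $s=2^jx\leq y$. For small $\delta$ we get, on $\{Y_{t_k}\leq Ln\}$,
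\begin{equation}\label{tail}
 \PP(\zeta_k\geq s\mid\cK_k)\leq C\delta\,\frac{Y_{t_k}+n}{n^2}\Big(\frac ys\Big)^q\Theta,\qquad x\leq s\leq y .
\end{equation}

It follows that, typically,
\begin{equation}\label{big}
 \zeta_k\leq y,\qquad Y_{t_k}\geq nN^{-1/10},\qquad |t_k-t_j|\geq nN^{-1/10}
\end{equation}
for every big step $k$ and every other big step $j$. Indeed, on $\{\sup_{t\leq3n}Y_t\leq Ln\}$, the three conditions fail with probabilities at most
\[
 C\Theta,\qquad CL^{20q}N^{-\theta/10}\Theta,\qquad C(L^{20q+1}\Theta)^2N^{-1/10},
\]
respectively. The first bound uses $\EE Y_t\leq Cn$, the second uses Lemma \ref{paths}(iv), and the third uses \eqref{tail} twice. All three are at most $C\Theta$ if $\eps$ is small.

For a big step put $\ell_k:=2\zeta_k^2/Y_{t_k}$, and let $\Lambda$ be the measure with an atom of mass $\ell_k$ at $\tau_{k+1}$ for each big step. By \eqref{big},
\begin{equation}\label{Lambda}
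 \Lambda(\RR)\leq CyN^{-4/5}\leq x .
\end{equation}

Next, let $\hT_k$ be the increment of $\langle S\rangle$ over the $k$-th step, stopped when its running size reaches $x$. Thus $\hT_k\leq x^2$, and $\hT_k=\int_{\tau_k}^{\tau_{k+1}}Z_r\,\dd r$ for a small step. Take a smooth, compactly supported function $f_x$ with $0\leq f_x(m)\leq m^2\wedge4x^2$ and $f_x(m)=m^2$ for $|m|\leq x$. We have
\[
 \EE(\hT_k\mid\cK_k)=\EE(E_x^2\mid\cK_k),\qquad |E_x^2-f_x(\Delta M_k)|\leq4x^2\one_{\{\zeta_k\geq x\}} .
\]
So Lemma \ref{generator} and \eqref{tail} yield, for small $\delta$ and on $\{Y_{t_k}\leq Ln\}$,
\begin{equation}\label{drift}
 \big|\EE(\hT_k\mid\cK_k)-\delta Y_{t_k}-\delta\lambda(\bX_{t_k})\big|\leq C\delta x,\qquad
 \lambda(\bx):=\sum_i\sigma_i^2x_i-\langle\bv,\bx\rangle .
\end{equation}
Here immigration contributes at most $\delta\int f_x(\langle\bv,\bz\rangle)\,\nu(\dd\bz)\leq C\delta x$. Big steps and the truncation of $\mu$ contribute at most $C\delta x^2L^{20q+1}/n\leq C\delta x$.

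Introduce the weights
\[
 \psi_1(s):=\frac1{s+K},\qquad \psi_2(s):=\frac{s+5K}{(s+K)^2},
\]
and put $m_i:=Y_{t_i}+K$. For $j<k$ write $V:=\delta\sum_{j\leq i<k}1/m_i$ and $m:=\min_{j\leq i<k}m_i$. We claim that, typically, for all $j<k\leq2n/\delta$ and $\psi\in\{\psi_1,\psi_2\}$,
\begin{equation}\label{noise}
 \Big|\sum_{i=j}^{k-1}\psi(Y_{t_i})(\hT_i-\delta Y_{t_i})\Big|\leq\frac{CK}{L}\Big(\sqrt V+V+\frac Km\Big).
\end{equation}
On $\{Y_{t_i}\leq Ln\}$, the martingale difference $\psi(Y_{t_i})(\hT_i-\EE(\hT_i\mid\cK_i))$ is bounded by $Cx^2/m_i$, and its conditional variance is at most $Cx^2\delta/m_i$. So Lemma \ref{weighted} applies to these terms. By \eqref{drift}, what remains is $O(xV)$ plus a Riemann sum for the integral in Lemma \ref{paths}(iii).

As $\delta\to0$, this Riemann sum and $V$ approximate the corresponding integrals uniformly in $j$ and $k$, in probability. The errors are absorbed by $K/m\geq K/(2Ln)$. Moreover, since $Y$ has no negative jumps, $K+\inf_{[t_j,t_k]}Y\geq m/2$ for all $j<k$ with probability tending to one. This proves \eqref{noise}.

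Finally, let $\xi_I$ be the variables of Proposition \ref{remove} for $\eta=\eps$. Markov's inequality with a high moment and a union bound show that, typically,
\begin{equation}\label{xi}
 \xi_I\leq L(n/h)^\eps\qquad\text{for all }\ I=[b,b+2h]\subset[0,3n].
\end{equation}
From now on we work on the event where all these typical statements hold.

\step{Step 3. The lag is small.}
Put $\Delta_k:=\tau_{k+1}-\tau_k$. During the $k$-th step, $Z_r\geq a(r-\tau_k)-\zeta_k$. Integrating, we get $\Delta_k\leq C\zeta_k$. By \eqref{embed},
\begin{equation}\label{during}
 |Z_r-Y_{t_k}-ag_k|\leq C(\zeta_k\vee x),\qquad r\in[\tau_k,\tau_{k+1}].
\end{equation}
We show that
\begin{equation}\label{lag}
 |g_k|\leq CK,\qquad k\leq2n/\delta .
\end{equation}

Suppose that $g_k<-4K/a$, and take the least $j$ such that $g_i<-4K/a$ for $j\leq i\leq k$. Then $g_j\geq-4K/a-\delta$. During a small step $i$ in this range, $0\leq Z\leq Y_{t_i}-3K$ by \eqref{during}. Since $(s-3K)\psi_2(s)\leq1$, this gives $\Delta_i\geq\psi_2(Y_{t_i})\hT_i$. For a big step, $\psi_2(Y_{t_i})\hT_i\leq3\ell_i$. In both cases $Y_{t_i}\geq K$, which implies $Y_{t_i}\psi_2(Y_{t_i})\geq1+K/m_i$. Therefore, by \eqref{Lambda} and \eqref{noise},
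\[
 g_k-g_j\geq KV+\sum_{i=j}^{k-1}\psi_2(Y_{t_i})(\hT_i-\delta Y_{t_i})-3x\geq KV-\frac{CK}{L}(1+V)-3x\geq-K .
\]
This is the lower bound in \eqref{lag}. Together with \eqref{big} and \eqref{during}, it shows that $Z\geq Y_{t_i}/2$ during a big step. Hence
\begin{equation}\label{biglength}
 \Delta_i\leq\ell_i\qquad\text{for every big step }i.
\end{equation}

Now suppose that $g_k>2K/a$, and take the least $j$ such that $g_i>2K/a$ for $j\leq i\leq k$. Then $g_j\leq2K/a+Cx$. During a small step $i$ in this range, $Z\geq m_i$, so $\Delta_i\leq\psi_1(Y_{t_i})\hT_i$. Using $1=Y_{t_i}\psi_1(Y_{t_i})+K/m_i$ and \eqref{biglength}, we obtain
\[
 g_k-g_j\leq-KV+\sum_{i=j}^{k-1}\psi_1(Y_{t_i})(\hT_i-\delta Y_{t_i})+x\leq K .
\]
This proves \eqref{lag}.

Consequently, the steps under consideration cover $[0,3n/2]$, and $|G|,|g|\leq CK$ there. Further, $|Z_{\tau_k}-Y_{t_k}|\leq CK$, and the atoms of $\Lambda$ are at least $nN^{-1/10}/2$ apart.

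\step{Step 4. Increments of the lag.}
During a small step, $|Z-m_i|\leq CK$, so $|\Delta_i-\hT_i/m_i|\leq CK\Delta_i/m_i$. For a big step, $|\Delta_i-\hT_i/m_i|\leq\ell_i$. Let $j<k$, $h:=\tau_k-\tau_j$ and $D:=|g_k-g_j|$. Then $V\leq(h+D)/m$, and \eqref{noise} gives
\[
 D\leq\Lambda(\tau_j,\tau_k]+CK\Big(\sqrt{\frac{h+D}m}+\frac{h+D}m+\frac Km\Big).
\]
We have $CK\sqrt{D/m}\leq D/2+C'K^2/m$ and $D\leq CK$. Treating the cases $h\leq m$ and $h>m$ separately, we conclude
\begin{equation}\label{incr}
 |g_k-g_j|\leq C\Big(K\sqrt{h/m}+K^2/m+\Lambda(\tau_j,\tau_k]\Big).
\end{equation}
By Step 3, we may replace $m$ here by $K+\inf_{[\tau_j,\tau_k]}Z$.

A small step containing a time $s$ has length at most $CK^2/(Z_s+K)$. Indeed, its length is at most $Cx$, and during it $Z\geq Z_s-Cx$, while the integral of $Z$ is at most $x^2$. Use this bound or \eqref{biglength} for the step containing $s$, and \eqref{incr} for the later steps. We get, for small $\delta$ and $s\leq s'\leq3n/2$,
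\[
 |G(s')-G(s)|\leq C\Big(K\sqrt{(s'-s)/m}+K^2/m+\Lambda(s,s']\Big),\qquad m=K+\inf_{[s,s']}Z .
\]
For $s<0$ this is just the bound $|G|\leq CK$.

Put $K_1:=L^2K$ and
\[
 \omega(r,h):=K_1\sqrt{\frac{h}{Z_r+K+h}}+\frac{K_1^2}{Z_r+K} .
\]
For $r-h\leq s\leq s'\leq r\leq3n/2$, we have
\begin{equation}\label{Gosc}
 |G(s')-G(s)|\leq\omega(r,h)+C\Lambda(s,s'].
\end{equation}
If $h\leq L^{-3}(Z_r+K)$, this follows from the previous bound and \eqref{level}. Otherwise it follows from $|G|\leq CK$.

Observe that $\omega(r,h+h')\leq C\omega(r,h)+c_0h'/2$ for $h'\geq0$. Insert \eqref{Gosc} into \eqref{follow}, and use \eqref{Lambda} and the separation of the atoms of $\Lambda$. For $r-h\leq s\leq r\leq3n/2$, this gives
\begin{equation}\label{gG}
 |g(s)-G(s)|\leq C\omega(r,h)+C\sum_{i\text{ big}}\ell_i\one_{\{0\leq s-\tau_{i+1}\leq C\ell_i\}} .
\end{equation}

\step{Step 5. The effect of the big steps.}
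Let $C_*$ be a constant that is large in comparison with those in Step 4. Say that $I=[b,b+2h]$ \emph{follows} the big step $i$ if
\[
 \tau_{i+1}+6h\leq b\leq\tau_{i+1}+C_*(h+\ell_i).
\]
With $h$ running through $\delta,2\delta,4\delta,\dots$, put
\[
 \Xi_i:=1+\frac{\osc(Z;[\tau_{i+1},\tau_{i+1}+C_*\ell_i])}{\zeta_i}
 +\sum_h\Big(\frac h{\ell_i}\wedge\frac{\ell_i}h\Big)^{1/4}\max_{[b,b+2h]\text{ follows }i}\xi_{[b,b+2h]} .
\]
On our event, every big step satisfies $\zeta_i\leq Y_{t_i}$ and $Z_{\tau_{i+1}}\leq2Y_{t_i}$. These two conditions are $\cF_{\tau_{i+1}}$-measurable, and under them
\[
 \EE(\Xi_i^{3q}\mid\cF_{\tau_{i+1}})\leq C .
\]
Indeed, the conditional $L^{3q}$-norm of the oscillation is at most $C\sqrt{\ell_i(Z_{\tau_{i+1}}+\ell_i)}\leq C\zeta_i$. Each maximum runs over at most $C(1+\ell_i/h)$ intervals, all with $b-6h\geq\tau_{i+1}$. By Proposition \ref{remove}(i), its conditional norm is at most $C(1+\ell_i/h)^{1/(3q)}$. As $3q>4$, the sum over $h$ is bounded.

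Put $B:=\max_{i\text{ big}}\zeta_i\Xi_i$, with $\max\emptyset:=0$. For a fixed $c>0$, the part of our event on which $B>cy$ has probability at most
\[
 C\sum_{t_i\leq2n}\EE\Big((\zeta_i/y)^{3q};\ x\leq\zeta_i\leq y,\ Y_{t_i}\leq Ln\Big)\leq C\Theta .
\]
The last inequality follows from \eqref{tail} by splitting the range of $\zeta_i$ dyadically. Hence, for each fixed $c>0$, typically $B\leq cy$.

\step{Step 6. Conclusion.}
Fix $t=t_k\leq n$, and let $r=r(t)$ solve $r-g(r)=t$. Then $r\leq n+CK$. Put $K_2:=L^3K_1=L^{-13}y$. First we show
\begin{equation}\label{first}
 |Y_t-Z_r|\leq C(K_2+B).
\end{equation}
Since $|Y_t-Z_{\tau_k}|\leq CK$, it suffices to compare $Z_r$ with $Z_{\tau_k}$. From $\tau_k-g_k=t$ we get $|r-\tau_k|\leq2|g(\tau_k)-g_k|$. Apply \eqref{incr} and \eqref{gG}, both with $h=0$. They give
\[
 |r-\tau_k|\leq\frac{CK_1^2}{Z_{\tau_k}+K},
\]
unless $0\leq\tau_k-\tau_{i+1}\leq C\ell_i$ for a big step $i$. Outside this exceptional case, \eqref{modulus} yields \eqref{first}.

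In the exceptional case, the bound acquires an additional term $C\ell_i$. The index $i$ itself is not exceptional, so $r\geq r(t_i)\geq\tau_i-CK_1^2/Y_{t_i}$. Thus $\tau_k$ belongs to $J:=[\tau_i,\tau_{i+1}+C_*\ell_i]$, and $r$ is within distance $CK_1^2/Y_{t_i}$ of $J$. On $J$ the process $Z$ is comparable to $Y_{t_i}$, by \eqref{level} and \eqref{during}, and $\osc(Z;J)\leq C\zeta_i\Xi_i$. So \eqref{modulus} again yields \eqref{first}.

It remains to compare $Z_r$ with $Z_t^*$ by Proposition \ref{remove}(ii). For small $\delta$ we have $|Z_{r'}-Z_r|\leq2x$. Hence
\[
 \Sigma\leq\sum_{I}\xi_I\alpha_I^{1-\eps}\sqrt{h(Z_r+2y+h)},
\]
where $I=[b,b+2h]$ runs over the intervals with $\operatorname{dist}(r,I)\leq h$. There are at most five of them for each $h$. They satisfy $h\leq n$, $I\subset[0,3n]$ and $[b-18h,b-6h]\subset[r-21h,r]$. By \eqref{xi} and $\alpha_I\leq1$, the scales $h<yN^{-3}$ contribute at most $CL^6y/N$.

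There remain $O(\log N)$ scales, on which $\xi_I\leq L^5$. Write $m:=Z_r+K$. By \eqref{Gosc} and \eqref{gG},
\begin{equation}\label{alpha}
 \alpha_I\leq C\beta_h+C\sum_{i:\ I\text{ follows }i}\Big(1\wedge\frac{\ell_i}h\Big),\qquad
 \beta_h:=1\wedge\frac{K_2}{\sqrt{h(m+h)}} .
\end{equation}
Here we used $1\wedge(\omega(r,h)/h)\leq C\beta_h$. To check this, note that the term $K_1^2/(hm)$ is at most $2K_1^2/(h(m+h))$ if $h\leq m$, and at most $L^2K_1/h$ if $h>m$.

Since $N^{-2}\leq\beta_h\leq K_2/h$, we have
\[
 \beta_h^{1-\eps}\sqrt{h(Z_r+2y+h)}\leq K_2\beta_h^{-\eps}+\sqrt{2\beta_hhy}\leq L^2K_2+\sqrt{2K_2y}\leq CL^{-6}y .
\]
So the terms $\beta_h$ contribute at most $CL^{-1}y\log N$ to $\Sigma$.

If $h\geq nN^{-1/5}$, then $\Lambda(\RR)\leq\omega(r,h)$ by \eqref{Lambda}, so the sum in \eqref{alpha} may be omitted. On the smaller scales, only big steps with $|\tau_{i+1}-r|\leq CnN^{-1/5}$ can occur, and there is at most one such step. For it, \eqref{big} and \eqref{level} give $Z_r+2y+h\leq CY_{t_i}$. Its contribution to $\Sigma$ is therefore at most
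\[
 C\zeta_i\sum_h\Big(1\wedge\frac{\ell_i}h\Big)^{1-\eps}\Big(\frac h{\ell_i}\Big)^{1/2}\max_{[b,b+2h]\text{ follows }i}\xi_{[b,b+2h]}\leq C\zeta_i\Xi_i .
\]

Altogether, $\Sigma\leq CB+CL^{-1}y\log N$. For large $N$ and a small enough $c$ in Step 5, this is at most $y/2$. Proposition \ref{remove}(ii) and \eqref{first} then give $|Y_t-Z_t^*|\leq y$, simultaneously for all $t=t_k\leq n$. This proves \eqref{goal}. \proofend

\section{Proofs of Theorems \ref{as} and \ref{mean}}\label{sec_rates}

Let $q>2/\gamma$. Split the integrals in $\Theta_0(n,\varrho(m))$ over the shells $\varrho(2^jm)<\|\bz\|\leq\varrho(2^{j+1}m)$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give
\begin{equation}\label{potter}
 \Theta_0(n,\varrho(m))\leq\frac{Cn}m\sum_{j\in\mathbb Z:\ 2^jm\geq1}2^{-c|j|}\Gamma(2^jm)+\frac{Cn^2}{\varrho(m)^q},\qquad m\geq n .
\end{equation}
We will also use that, for each $A>0$, there is an $A'$ with $A\varrho(t)\leq\varrho(A't)$ for all $t\geq1$.

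\medskip\noindent\textbf{Proof of Theorem \ref{as}.}
Condition (i) is equivalent to $\sum_j\Gamma(2^j)<\infty$. Assume it, fix $\theta\in(0,1)$ and $R\geq1$, and take $n=2^j$ and $y=\theta\varrho(n)$. By \eqref{potter}, the quantities $\Theta$ are summable in $j$. The Borel--Cantelli lemma and Theorem \ref{main} give (ii) and the bound on $\|\bX_t-Z_t\bu\|$. The last assertion of the theorem follows from this bound, because $Z_t=o(t^{1+\eps})$ almost surely for every $\eps>0$, and $Y_t-Z_t=\langle\bv,\bX_t-Z_t\bu\rangle$.

Clearly (ii) implies (iii). Assume (iii). As $Z$ is continuous, there is an $A>0$ such that, with positive probability, $\|\bX_t-\bX_{t-}\|>A\varrho(t)$ for only finitely many $t\geq1$. A counting process and its continuous compensator have finite limits on the same event, up to a null set. Hence the integral
\[
 \int_1^\infty\Big(\nu\big(\|\bz\|>A\varrho(t)\big)+\sum_iX_{t,i}\,\mu_i\big(\|\bz\|>A\varrho(t)\big)\Big)\dd t
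\]
is bounded on some event $E$ of positive probability. We now argue as in Jeulin \cite{Jeu}. By Corollary \ref{fclt}, $X_{t,i}/t$ converges in law to $u_iZ_1$, which is strictly positive. So $\liminf_{t\to\infty}t^{-1}\EE(\one_EX_{t,i})>0$. Integrating over $E$ gives (i). \proofend

\medskip\noindent\textbf{Proof of Theorem \ref{mean}.}
\emph{Upper bounds.} Suppose that $\Gamma$ is bounded. Choose $\kappa>0$ with $2\kappa<\gamma$ and $1-\kappa>\gamma(2-\gamma)$, and let $q:=3/\kappa$. Let $H_n$ be the supremum in \eqref{main1}, or the positive part of the one in \eqref{main2} divided by $C_q$. For $\varrho(n)\leq y\leq n^{1-\kappa}$, take $R=yn^{-\kappa}$. Then \eqref{potter} and Markov's inequality for $\|\bX_0\|$ give
\[
 \PP(H_n>y)\leq C\Big(\frac n{\varrho^{-1}(y)}+\frac{n^\kappa}y+\frac1n\Big).
\]
The function $\varrho^{-1}$ is regularly varying with index $1/\gamma>1$. So, by Karamata's theorem and the choice of $\kappa$,
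\[
 \EE(n\wedge H_n)\leq\varrho(n)+\int_{\varrho(n)}^{n^{1-\kappa}}\PP(H_n>y)\,\dd y+n\PP(H_n>n^{1-\kappa})\leq C\varrho(n).
\]
This bounds $D_n^Y$, by self-similarity.

For $D_n$ we must also account for the term $\sqrt{Z_t\log n}$ and for the time discretization. Put $\overline Z:=\sup_{t\leq n}Z_t$, so that $\EE\overline Z\leq Cn$. Apply \eqref{bernstein} on each unit interval, for each dyadic bound between $n$ and $2n^2$ on $\overline Z$. With probability at least $1-C/n$,
\[
 \max_{k<n}\osc(Z;[k,k+1])\leq C\sqrt{(n+\overline Z)\log n}.
\]
Hence $nD_n\leq C(\varrho(n)+\sqrt{n\log n})$.

\medskip\noindent\emph{Lower bounds.}
Let $J_n:=\max_{k\leq n}\|\bX_k-\bX_{k-1}\|$, and let $J_n^Y$ be the largest jump of $Y$ on $[0,n]$. Since $Z$ is continuous,
\begin{equation}\label{jumps}
 \EE(n\wedge J_n)\leq2nD_n,\qquad \EE(n\wedge J_n^Y)\leq2nD_n^Y .
\end{equation}

To prove (ii), condition on $\bX_k=\bx$ with $n\leq\langle\bv,\bx\rangle\leq2n$. By the branching property, $Y_{k+1}$ is then the sum of a non-negative immigration term and of $P_1(x_1),\dots,P_d(x_d)$. These terms are independent, and each $P_i$ is a subordinator with mean $v_i$ per unit time. Its variance per unit time is $\int_0^1\sum_l\sigma_l^2(\ee^{s\tB})_{l,i}\,\dd s$, which is finite, and positive by irreducibility.

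Choose $i$ with $x_i\geq cn$, and split $[0,x_i]$ into $j:=\lceil\theta\log n\rceil$ equal parts. By the central limit theorem, each increment of $P_i$ exceeds its mean by $\sqrt{x_i/j}$ with probability at least some $c_1>0$, which does not depend on $\theta$. By Chebyshev's inequality, the sum of the other terms is at least $\sum_{l\neq i}v_lx_l-C\sqrt n$ with probability at least $1/2$. For a small $\theta$ and large $n$, we obtain
\[
 \PP\big(Y_{k+1}-Y_k\geq c\sqrt{n\log n}\mid\bX_k=\bx\big)\geq n^{-1/2}.
\]
By Corollary \ref{fclt}, the probability that $n\leq Y_k\leq2n$ for all $k\in[n/2,n]$ is bounded away from zero for large $n$. The Markov property now gives $\liminf_n\PP(J_n\geq c\sqrt{n\log n})>0$, and (ii) follows from \eqref{jumps}.

Suppose that $\Gamma$ is unbounded, and fix $A>0$. Along a subsequence,
\[
 n^2\mu(\|\bz\|>A\varrho(n))+n\nu(\|\bz\|>A\varrho(n))\to\infty .
\]
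Also, $n^{-2}\int_0^nX_{t,i}\,\dd t$ converges in law to $u_i\int_0^1Z_t\,\dd t>0$. So the compensator of the number of jumps of norm exceeding $A\varrho(n)$ in $[0,n]$ tends to infinity in probability along this subsequence. Such a jump therefore occurs with probability tending to one. Thus $J_n^Y/\varrho(n)$ is not tight, and \eqref{jumps} completes the proof of (i).

Finally, suppose that $nD_n=O(\varrho(n))$. Then $\sqrt{n\log n}=O(\varrho(n))$ by (ii), and $J_n/\varrho(n)$ is tight by \eqref{jumps}. The process $Y$ is the sum of a non-decreasing process and a martingale without negative jumps whose bracket grows at rate at most $CY$. Moreover, $\sup_{t\leq n+1}Y_t/n$ is tight.

Apply \eqref{bernstein} to the negative of this martingale. We do so from each integer time, and from the time of the first jump of $Y$ exceeding $A\varrho(n)$. This shows that the decrease of $Y$ before and after that jump, within the unit interval containing it, is $O_{\PP}(\sqrt{n\log n})$, uniformly in $A$. So the jump forces $J_n\geq cA\varrho(n)-O_{\PP}(\sqrt{n\log n})$. Hence $J_n^Y/\varrho(n)$ is tight, and $\Gamma$ is bounded by the previous argument. \proofend

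\appendix
\bigskip\bigskip\noindent{\bf\Large Appendices}

\section{Martingale inequalities}\label{app_mart}

Let $H$ be a locally square integrable martingale with $H_0=0$ whose jumps are at most $b\geq0$. For $\lambda>0$, the process
\[
 \exp\big\{\lambda H-b^{-2}(\ee^{\lambda b}-1-\lambda b)\langle H\rangle\big\}
\]
is a supermartingale, where the coefficient of $\langle H\rangle$ is $\lambda^2/2$ if $b=0$. This yields the inequalities of Freedman \cite{Fre} (see \cite{DZ} for continuous time): for $s,w>0$,
\begin{gather}
 \PP(H_t\geq s\text{ and }\langle H\rangle_t\leq w\text{ for some }t)\leq\exp\Big\{-\frac{s^2}{2(w+bs)}\Big\},\label{bernstein}\\
 \PP(H_t\geq\lambda\langle H\rangle_t+s\text{ for some }t)\leq\ee^{-\lambda s}\qquad\text{if }\ \lambda b\leq1 .\label{linear}
\end{gather}

\begin{Lem}\label{freedman}
Suppose that the jumps of $H$ are at most $b>0$ in absolute value, and let $A,J\geq1$. With probability at least $1-CJ^2\ee^{-A/4}$,
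\[
 |H_t-H_s|\leq4A\big(\sqrt{\langle H\rangle_t-\langle H\rangle_s}+b\big)\qquad\text{whenever }\ s\leq t,\ \langle H\rangle_t\leq Jb^2 .
\]
\end{Lem}

\pf Let $\rho_j$ be the first time at which $\langle H\rangle\geq jb^2$. Apply \eqref{bernstein} to $\pm(H_{\rho_j+\cdot}-H_{\rho_j})$, with the bound $ib^2$ on the bracket and the level $Ab\sqrt i$, for integers $0\leq j\leq J$ and $1\leq i\leq J+1$. Each exceptional event has probability at most $\ee^{-A/4}$. Given $s\leq t$, compare both $H_s$ and $H_t$ with $H_{\rho_j}$, where $j=\lfloor\langle H\rangle_s/b^2\rfloor$. \proofend

\medskip
The next lemma, and Lemma \ref{paths} below, use the notation and assumptions of Step 2 of Section \ref{sec_proof}.

\begin{Lem}\label{weighted}
Let $m$ be a predictable process with values in $[K,2Ln]$, and let $V$ be an increasing process bounded by $Cn/K$. Suppose that $|H_t-H_{t-}|\leq Cx^2/m_t$ and $\dd\langle H\rangle\leq Cx^2\,\dd V$. Then, typically, for all $s<t$,
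\[
 |H_t-H_s|\leq CL\Big(x\sqrt{V_t-V_s}+\frac{x^2}{\inf_{(s,t]}m}\Big).
\]
\end{Lem}

\pf For each of the $O(\log N)$ levels $2^jK\leq2Ln$, apply Lemma \ref{freedman} to $\int\one_{\{m\geq2^jK\}}\dd H$, with $b=Cx^2/(2^jK)$, $A=L$ and $J=N^4$. Given $s<t$, use the highest level not exceeding $\inf_{(s,t]}m$. \proofend

\section{On paths of critical multi-type CBI processes}\label{app_CBI}

\begin{Lem}\label{generator}
Let $f\in C^2(\RR)$ have bounded first and second derivatives, with $f(0)=f'(0)=0$. As $\delta\to0$, uniformly for $\bx$ in compact subsets of $\RR_+^d$,
\[
 \delta^{-1}\EE(f(M_\delta)\mid\bX_0=\bx)\to f''(0)\sum_ic_iv_i^2x_i+\int f(\langle\bv,\bz\rangle)\Big(\nu+\sum_ix_i\mu_i\Big)(\dd\bz).
\]
\end{Lem}

\pf By It\^o's formula, $\EE f(M_\delta)=\EE\int_0^\delta\big(F_0(M_s)+\sum_iX_{s,i}F_i(M_s)\big)\dd s$. The functions $F_0,\dots,F_d$ are bounded and continuous by \eqref{mom}, and the asserted limit is $F_0(0)+\sum_ix_iF_i(0)$. It remains to note that $\EE\|\bX_s-\bx\|+\EE|M_s|\to0$ as $s\to0$, locally uniformly in $\bx$. \proofend

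\begin{Lem}\label{paths}
The statements {\rm(i)--(iii)} hold typically.
\begin{enumerate}
 \item[\rm(i)] On $[0,3n]$, all jumps of $\bX$ have norm at most $y$, and $Y\leq Ln$.
 \item[\rm(ii)] $\|\bU_t\|\leq C(\sqrt{Y_t\log n}+y)$ for $t\leq2n$.
 \item[\rm(iii)] Put $m_r:=Y_r+K$ and $V:=\int_s^t\dd r/m_r$. For $\psi\in\{\psi_1,\psi_2\}$ and all $s<t\leq2n$,
 \[
  \Big|\int_s^t\psi(Y_r)\lambda(\bX_r)\,\dd r\Big|\leq CL\Big(x\sqrt V+xV+\frac{x^2}{\inf_{[s,t]}m}\Big).
 \]
\end{enumerate}
Moreover, there is a $\theta>0$, depending only on the parameters, such that
\begin{enumerate}
 \item[\rm(iv)] $\limsup_{\delta\to0}\delta\sum_{t_k\leq2n}\PP(Y_{t_k}\leq nN^{-1/10})\leq CnN^{-\theta/10}$.
\end{enumerate}
\end{Lem}

\pf (i) Since $\EE Y_t\leq Cn$, the expected number of jumps of norm exceeding $y$ is at most $C\Theta$. If there is none, then $Y_t\leq Y_0+at+H_t$, where $H$ is $M$ with these jumps and their compensator removed. The bracket of $H$ grows at rate at most $C(Y+y)$. By \eqref{linear} with $\lambda=1/n$, typically
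\[
 Y_t\leq Cn\sqrt L+\frac Cn\int_0^tY_s\,\dd s,\qquad t\leq3n .
\]
Gronwall's lemma gives (i). In the proofs of (ii) and (iii), we stop the martingales when $Y$ exceeds $Ln$.

(ii) Put $y_1:=yn^{-\eps}$. While $Y\leq Ln$, jumps of norm exceeding $y_1$ occur at rate at most $CLn^{\eps q-1}\Theta\leq Cn^{-1/2}\Theta$. So, typically, each interval $[j,j+1]\subset[0,3n]$ contains at most one of them. The compensator of their sum grows at rate at most $Cy_1Ln^{\eps q-1}\leq Cy$.

The rest of $\bM$ has jumps bounded by $y_1$, and its bracket grows at rate at most $C(Y+y_1)$. Put $\overline Y_j:=\sup_{[j,j+1]}Y$. Apply \eqref{bernstein} to each coordinate, each $j$ and each dyadic bound on $\overline Y_j+1$. Typically, for all $j<3n$,
\[
 \osc(\bM;[j,j+1])\leq C\Big(\sqrt{\overline Y_j\log n}+y\Big).
\]
The same bound holds for $Y$. Since $\log n\leq y$, it follows that $\osc(\sqrt Y;[j,j+1])\leq C\sqrt y$. Thus, for $j\leq t$,
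\[
 \sqrt{\overline Y_j\log n}\leq\sqrt{Y_t\log n}+C(t-j+1)y .
\]
By \eqref{semi},
\[
 \bU_t=(\ee^{t\tB}-\bPi)\bX_0+\int_0^t(\ee^{(t-s)\tB}-\bPi)(\tb\,\dd s+\dd\bM_s).
\]
Integration by parts on each unit interval and \eqref{perron} give
\[
 \|\bU_t\|\leq CR+C\sum_{j\leq t}\ee^{-c(t-j)}\osc(\bM;[j,j+1]),
\]
and (ii) follows.

(iii) We use the standard device of a corrector. The linear form $\lambda$ vanishes on the kernel $\RR\bu$ of $\tB$. Hence $\lambda(\bx)=\langle\bw,\tB\bx\rangle$ for some $\bw$. Adding a multiple of $\bv$, we may assume $\langle\bw,\bu\rangle=0$. Put $F(\bx):=\langle\bw,\bx\rangle\psi(\langle\bv,\bx\rangle)$. By (ii), $\|\bU_r\|\leq Cx\sqrt{m_r}$, so
\begin{equation}\label{Fbound}
 |\psi(Y_r)\lambda(\bX_r)|+|F(\bX_r)|\leq Cx/\sqrt{m_r}.
\end{equation}
For $t-s\leq2$, the Cauchy--Schwarz inequality therefore bounds the integral in (iii) by $Cx\sqrt V$. For $t-s>2$, choose $s'\in[s,s+1]$ and $t'\in[t-1,t]$ with $1/m_{s'}\leq V$ and $1/m_{t'}\leq V$. By \eqref{Fbound}, the integrals over $[s,s']$ and $[t',t]$, as well as $|F(\bX_{s'})|$ and $|F(\bX_{t'})|$, are at most $Cx\sqrt V$.

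On $\RR_+^d$, the derivatives of $F$ of order $j=1,2$ are bounded by $C(\langle\bv,\bx\rangle+K)^{-j}$. Also, $\langle F'(\bx),\tB\bx\rangle=\psi(\langle\bv,\bx\rangle)\lambda(\bx)$, because $\bv^\top\tB=\boldsymbol0$. On the event in (i), It\^o's formula gives
\[
 \dd F(\bX_r)=\psi(Y_r)\lambda(\bX_r)\,\dd r+O(L/m_r)\,\dd r+\dd H_r .
\]
Here the martingale $H$ is built from the continuous part of $\bM$ and the jumps of norm at most $y$. The compensator of the larger jumps is included in the $O$-term, since $\int_{\|\bz\|>y}\|\bz\|\,\mu(\dd\bz)\leq1/n$. The jumps of $H$ are at most $Cy/m_{r-}\leq Cx^2/m_{r-}$, and its bracket grows at rate at most $C(Y_r+y)/m_r^2\leq Cx^2/m_r$. Integrate over $[s',t']$ and apply Lemma \ref{weighted}.

(iv) Put $\kappa:=nN^{-1/10}$ and $F(s):=(s+\kappa)^{1-\theta}$. We bound the drift of $F(Y)$ from below. We have $F'(s+z)\geq F'(s)/2$ for $0\leq z\leq\kappa$, and $\kappa$ is large. So immigration contributes at least $aF'(Y)/4$. Since $|F''|$ decreases, branching contributes at least $-CY|F''(Y)|\geq-C\theta F'(Y)$. For a small $\theta$, we conclude
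\[
 \int_0^{3n}\EE(Y_t+\kappa)^{-\theta}\,\dd t\leq C\EE F(Y_{3n})\leq Cn^{1-\theta}.
\]
The integrand is continuous in $t$, and $\PP(Y_t\leq\kappa)\leq(2\kappa)^\theta\EE(Y_t+\kappa)^{-\theta}$. This gives (iv). \proofend

\section{Removing a time change from a squared Bessel process}\label{app_time}

We use the following description of the BESQ process started at $z\geq0$, due to Pitman and Yor \cite[Sections 3 and 4]{PY}. Take a Poisson point process of intervals $(s_0,s_1)$, $0\leq s_0<s_1$, with intensity
\begin{equation}\label{PY}
 2(s_1-s_0)^{-2}\big(z\,\delta_0(\dd s_0)+a\,\dd s_0\big)\,\dd s_1 ,
\end{equation}
where $\delta_0$ is the unit mass at $0$. Attach to each interval an independent four-dimensional standard Brownian bridge from zero to zero on it, extended by zero outside. At positive times, the BESQ process is one quarter of the sum of the squared norms of these bridges.

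\begin{Lem}\label{bridge}
Let $z\geq0$, and let $\phi$ be an increasing Lipschitz bijection of $[0,1]$ with $|\phi'-1|\leq\alpha\leq1/2$ almost everywhere. There are BESQ processes $Z$ and $Z'$ started at $z$, with a joint law depending measurably on $(z,\phi,\alpha)$, such that $Z_1=Z_1'$ and
\[
 \bigg\|\sup_{t\leq1}\frac{|Z_{\phi(t)}-Z'_t|}{\sqrt{Z_{\phi(t)}+1}}\bigg\|_p\leq C_{p,\eta}\,\alpha^{1-\eta},\qquad p\geq1,\ \eta\in(0,1).
\]
\end{Lem}

\pf We may assume $\alpha>0$. We use the same intervals for $Z$ and $Z'$, and couple the bridges coordinate by coordinate. Fix an interval with $s_0<1$, and put $\ell:=\alpha(s_1\wedge1)$. Then $|\phi(t)-t|\leq\ell$ for $t\leq s_1\wedge1$. We construct one-dimensional bridges $b$ and $b'$ with $b(1)=b'(1)$ and
\begin{equation}\label{onebridge}
 \|b(\phi(t))^2-b'(t)^2\|_p\leq C_p\,\ell,\qquad t\in[0,1].
\end{equation}

If $(s_1\wedge1)-s_0\leq4\ell$, take $b=b'$. All variances on $[0,1]$ are then at most $4\ell$. Otherwise put $t_*:=(s_0+s_1)/2$ if $s_1\leq1$, and $t_*:=1$ if $s_1>1$. We generate both bridges outwards from $t_*$. Let $\varsigma(t)^2:=(t-s_0)(s_1-t)/(s_1-s_0)$, and take a standard normal variable $\chi$ and an independent Brownian motion $W$. For $t\leq t_*$ set
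\begin{align*}
 b'(t)&:=\frac{t-s_0}{t_*-s_0}\,\varsigma(t_*)\chi+\int_t^{t_*}\frac{t-s_0}{r-s_0}\,\dd W_r,&&t>s_0,\\
 b(\phi(t))&:=\frac{\phi(t)-s_0}{\phi(t_*)-s_0}\,\varsigma(\phi(t_*))\chi+\int_t^{t_*}\frac{\phi(t)-s_0}{\phi(r)-s_0}\sqrt{\phi'(r)}\,\dd W_r,&&\phi(t)>s_0 .
\end{align*}
If $s_1\leq1$, use the mirror images of these formulas for $t\geq t_*$, with the same $\chi$ and an independent Brownian motion. Both $b$ and $b'$ have the law of the bridge on $[0,1]$, and $b(1)=b'(1)$.

For $s_0+2\ell\leq t\leq t_*$, the corresponding coefficients in the two formulas agree up to a factor $1+O(\ell/(t-s_0))$. Here we use $\alpha\leq\ell/(t-s_0)$. Hence
\[
 \|b(\phi(t))-b'(t)\|_2\leq C\ell/\sqrt{t-s_0},\qquad \|b(\phi(t))+b'(t)\|_2\leq C\sqrt{t-s_0}.
\]
Since these variables are Gaussian, \eqref{onebridge} follows. For $t<s_0+2\ell$, both variances are at most $3\ell$. The case $t\geq t_*$ is symmetric.

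The left side of \eqref{onebridge} is also at most $C_p(s_1-s_0)$. It vanishes unless $t$ or $\phi(t)$ lies in $(s_0,s_1)$. Now $D_t:=Z_{\phi(t)}-Z_t'$ is a Poisson sum with mean $a(\phi(t)-t)$. By \eqref{PY}, its cumulant of order $j\geq2$ is at most
\[
 C_j\int_0^\infty\Big(z\,\alpha^j(s\wedge1)^j+(s\wedge1)(s\wedge\alpha)^j\Big)\frac{\dd s}{s^2}\leq C_j\alpha^j\big(z+\log(1/\alpha)\big)
\]
in absolute value. Consequently, $\|D_t\|_p\leq C\alpha^{1-\eta/2}\sqrt{z+1}$.

On the other hand, the Burkholder--Davis--Gundy inequality gives $\|D_t-D_s\|_p\leq C\sqrt{(z+1)|t-s|}$. A geometric mean of the two bounds yields
\[
 \|D_t-D_s\|_p\leq C\alpha^{1-\eta}\sqrt{z+1}\,|t-s|^{\eta/4}.
\]
Since $D_0=0$, Kolmogorov's criterion with a large $p$ gives $\|\sup_t|D_t|\|_p\leq C\alpha^{1-\eta}\sqrt{z+1}$.

Finally, $\|\sup_{t\leq1}|Z_t-z|\|_p\leq C_p\sqrt{z+1}$ for all $p$. So every moment of $(z+1)/\inf_{t\leq1}(Z_t+1)$ is bounded uniformly in $z$. H\"older's inequality completes the proof. \proofend

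\begin{Pro}\label{remove}
Let $Z$ be a BESQ process with respect to a filtration $(\cF_r)$, with $Z_0=0$. Let $g$ be adapted, vanishing on $(-\infty,0]$, and Lipschitz with constant $c_0=1/100$. Fix $\delta>0$, and consider the intervals
\[
 I=[b,b+2h],\qquad h\in\{\delta,2\delta,4\delta,\dots\},\qquad b\in\{6h,7h,8h,\dots\}.
\]
Put $\alpha_I:=1\wedge h^{-1}\osc(g;[b-18h,b-6h])$. On an extension of the probability space there is a BESQ process $Z^*$ with $Z_0^*=0$ such that, for each $\eta\in(0,1)$, there are variables $\xi_I\geq0$ with the following properties.
\begin{enumerate}
 \item[\rm(i)] $\EE(\xi_I^p\mid\cF_{b-6h})\leq C_{p,\eta}$ for all $p\geq1$.
 \item[\rm(ii)] Let $r\geq0$ and $t=r-g(r)$. There is an $r'$ with $|r'-r|\leq\delta$ such that, for every $y>0$,
 \[
  \Sigma:=\sum_{I:\ \operatorname{dist}(r,I)\leq h}\xi_I\alpha_I^{1-\eta}\sqrt{h(Z_{r'}+y+h)}\leq y
  \qquad\text{implies}\qquad |Z_t^*-Z_{r'}|\leq\Sigma .
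 \]
\end{enumerate}
\end{Pro}

\pf For $h=\delta,2\delta,4\delta,\dots$, define
\[
 g^h(r):=\frac1h\int_{r-9h}^{r-8h}g(s)\,\dd s,\qquad \overline g^{\,h}:=(1-\chi_h)g^h+\chi_hg^{2h}.
\]
Here $\chi_h$ is the piecewise linear function equal to $0$ at the even multiples of $h$, and to $1$ at the odd ones. Let $\vartheta_0,\vartheta_1,\vartheta_2,\dots$ be the identity map minus $g^\delta,\overline g^{\,\delta},g^{2\delta},\overline g^{\,2\delta},\dots$, respectively. Since $|g^h-g^{2h}|\leq10c_0h$, all their slopes lie within $11c_0$ of $1$.

We call the passage from $\vartheta_j$ to $\vartheta_{j+1}$ a \emph{move}, so there are two moves on each scale $h$. The map $\phi_j:=\vartheta_j^{-1}\circ\vartheta_{j+1}$ fixes the even multiples of $h$ in the first move, and the odd multiples in the second. It is the identity on $[0,8h]$. On each interval $I=[b,b+2h]$ between consecutive points of the fixed grid, it is determined by $g$ on $[b-18h,b-6h]$. There it satisfies
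\[
 |\phi_j'-1|\leq(1/2)\wedge C\alpha_I .
\]

We construct BESQ processes $Z^j$ with respect to filtrations $(\cH^j_r)$, starting from $Z^0:=Z$ and $\cH^0:=\cF$. Each move on scale $h$ will satisfy $\cH^{j+1}_r\supset\cH^j_{(r-2h)^+}$. The moves on the smaller scales thus cause a total delay below $4h$. So, before either move on scale $h$, we have $\cH^j_b\supset\cF_{b-6h}$ for $b\geq6h$. In particular, $\phi_j$ on $I$ is $\cH_b^j$-measurable.

Given $\cH^j_b$, the path of $Z^j$ on $I$ is a BESQ process started at $Z^j_b$. Apply Lemma \ref{bridge} conditionally, after scaling time and space by $2h$. With the help of a fresh uniform variable, we obtain a path $Z^{j+1}$ on $I$ with the same conditional law and the same endpoints. It satisfies
\begin{equation}\label{move}
 |Z^{j+1}_s-Z^j_{\phi_j(s)}|\leq\xi_I\alpha_I^{1-\eta}\sqrt{h\big(Z^j_{\phi_j(s)}+h\big)},\qquad s\in I,
\end{equation}
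where $\EE(\xi_I^p\mid\cH^j_b)\leq C_{p,\eta}$. This gives (i). On intervals where $\phi_j$ is the identity, including the initial ones, we leave the path unchanged.

Let $[b,b')$ be one of the intervals of the move, and $s\in[b,b')$. Define $\cH_s^{j+1}$ to be generated by $\cH_b^j$, by the uniform variables of the earlier intervals, and by $(Z^{j+1}_{s'})_{b\leq s'\leq s}$. The new path on $[b,b']$ is a function of $\cH^j_{b'}$-measurable variables and of its uniform variable. Hence $\cH^{j+1}$ is a filtration, and it has the required delay. Given $\cH_b^{j+1}$, the new path on $[b,b']$ is a BESQ process started at $Z_b^{j+1}=Z_b^j$. So $Z^{j+1}$ is a BESQ process with respect to $\cH^{j+1}$.

On each bounded interval, $Z^j$ stops changing after a deterministic number of moves, and $\vartheta_j$ is then the identity. The limit $Z^*$ is therefore a BESQ process.

To prove (ii), put $r_j:=\vartheta_j^{-1}(t)$, $z_j:=Z^j_{r_j}$ and $r':=r_0$. For a move on scale $h$, the map $\vartheta_j$ differs from $s\mapsto s-g(s)$ by at most $18c_0h$, so $|r_j-r|\leq h$. We have $r_j=\phi_j(r_{j+1})$, and these two points lie in a common interval of the move. Either $z_{j+1}=z_j$, or this interval is one of our intervals $I$, and then \eqref{move} gives
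\[
 |z_{j+1}-z_j|\leq\xi_I\alpha_I^{1-\eta}\sqrt{h(z_j+h)} .
\]
Each $I$ belongs to exactly one move. If $\Sigma\leq y$, induction shows that $|z_j-z_0|$ never exceeds the corresponding partial sum of $\Sigma$. Since $z_0=Z_{r'}$ and $z_j=Z^*_t$ for large $j$, this proves (ii). \proofend

\end{document}
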